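\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\newtheorem{MainTheor}[theorem]{\sc Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\k}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hb}{\overline{\mathfrak h}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
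\newcommand{\Sy}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Ass}{\mathrm{Assoc}}
\newcommand{\GC}{\mathrm{GC}}

\title{\sc Outer derivations of free Poisson algebras\\ and the odd graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $\g_1$ and $\g_2$ be the Lie algebras of outer derivations of the free Poisson algebra and of the free associative algebra on $N$ generators. Feigin proposed to deduce the Kontsevich formality from an isomorphism between them. No such equivariant isomorphism exists, and Shoikhet asked for the adjoint cohomology of $\g_1$, at least as $N\to\infty$. We compute it for finite $N$, in all degrees $\le N-6$, with no continuity or equivariance condition on the cochains. It consists of the grading derivation and of the positive symmetric powers of the cohomology of Kontsevich's odd graph complex. In the same range the adjoint cohomology of $\g_2$ vanishes. In particular, for $N\ge8$ the Lie algebra $\g_1$ has exactly one formal deformation up to a change of parameter. This deformation leads to $\g_2$, which is rigid.
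\end{abstract}

\section*{Introduction}
\subsection{}
The Kontsevich formality theorem [K97] has no equivariant extension to infinite-dimensional vector spaces. Shoikhet [Sh] exhibited this failure in two ways. The first is an exotic $L_\infty$ structure on polyvector fields, which has to replace the Schouten bracket. The second concerns the Lie algebras
$$
\g_1=\Der_\Pois\big(S(\Lie(W))\big)/\Inn,\qquad \g_2=\Der_\Ass\big(T(W)\big)/\Inn,
$$
where $W$ is a finite-dimensional vector space. Feigin had observed that an equivariant isomorphism $\g_1\simeq\g_2$ would imply formality, and an argument of Kontsevich shows that there is none [Sh, Appendix A]. Shoikhet ends that discussion with the problem of computing $H^\bullet(\g_1,\gl(W);\g_1)$, at least in the limit $\dim W\to\infty$. This cohomology contains the obstructions to Feigin's approach.

We solve the problem without passing to the limit, and also for the absolute cohomology. Let $\GC$ be the odd graph complex (Section \ref{sgc}). Main Theorem \ref{main} says that in degrees $\le\dim W-6$ one has
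$$
H^\bullet(\g_1;\g_1)\simeq\k[-1]\oplus S^{\ge1}\big(H(\GC)[-2]\big)[1],\qquad H^\bullet(\g_2;\g_2)=0.
$$
The cohomology relative to $\gl(W)$ is obtained by adjoining the Chern classes.

The degree $2$ part of the answer is one-dimensional, and comes from the theta graph. By Willwacher [W2], the same graph corresponds to the leading term of Shoikhet's exotic structure. Thus a single graph cohomology class is responsible for both failures found in [Sh].

\subsection{}
The passage from Lie algebra cohomology to graphs by invariant theory goes back to Gelfand--Fuks [Fu] and Kontsevich [K93]. Willwacher [W3] carried it out for the stable cohomology of polyvector fields. For derivations of free algebras, the closest earlier work is Dotsenko's [D]. It expresses the stable homology with tensor coefficients through wheeled bar constructions, and our graphs are a unital version of his. The separation of a stable cohomology into the cohomology with trivial coefficients and an $\Ext$ group of functors is modelled on the method used for classical groups, see [DV]. Our resolution by trees is a form of the curved bar construction of [HM]. We also use Willwacher's computation [W1] of the deformation cohomology of the Poisson operad.

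Invariant theory alone does not reach any finite $\dim W$. The adjoint module contains tensors of unbounded order, so even the space of $1$-cochains never stabilizes. The main new step is Key-lemma \ref{key}, which shows that the cohomology stabilizes nevertheless. It rests on the fact that any finitely generated Poisson or associative algebra becomes $3$-generated after tensoring with the Weyl algebra. This is a variant of the classical way of lowering the number of generators by passing to matrices.

We do not compute the graph cohomology itself, which remains a much harder open problem. We say nothing about the degrees above our range.

\section{The set-up}
\subsection{}
The ground field $\k$ has characteristic $0$. We put $N=\dim W\ge2$ and $\gl=\gl(W)$. The symbol $\cP$ denotes the operad of {\it unital} Poisson algebras or of {\it unital} associative algebras, so that $\cP(0)=\cP(1)=\k$. In the associative case $\{a,b\}$ means the commutator. Put
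$$
P=\cP(W),\qquad \dd=\Der(P)=W^*\otimes P,\qquad \g=\dd/\Inn .
$$
Thus $\g$ is $\g_1$ or $\g_2$. The center of $P$ is $\k$, so $\Inn=P/\k$. We write $\cP_{\ne1}(V)$ for the sum of the components of $\cP(V)$ of degree $\ne1$ in $V$. Then $\dd/\gl=W^*\otimes\cP_{\ne1}(W)$.

Chevalley--Eilenberg cochains are arbitrary skew-symmetric multilinear maps.

\subsection{The dg Lie algebra $\h$}
Consider the complex
$$
M=\big(P\to\Der(P)\big),\qquad f\mapsto\{-,f\},
$$
placed in degrees $0$ and $1$. Its shift $\h=M[1]$ is a dg Lie algebra. The element $1\in P$ is central in $\h$, and we put $\hb=\h/\k$. The projection $\hb\to\g$ is a quasi-isomorphism of complexes of semisimple $\gl$-modules. Therefore
\begin{equation}\label{cone}
H^q(\g,\gl;\g)=H^{q+1}(\hb,\gl;M/\k).
\end{equation}
Filter the cochains of $\h$ by the number $j$ of arguments taken from $P$. The graded pieces are
\begin{equation}\label{inner}
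C^\bullet\big(\dd,\gl;\Hom(S^jP,M)\big)[-2j],\qquad j\ge0,
\end{equation}
and similarly for the coefficients $\k$. Most of the paper deals with the complexes \eqref{inner}.

\subsection{Modules}
We identify an $\Sy$-module $X=\{X(n)\}_{n\geq 0}$ with its Schur functor $V\mapsto X(V)$, and put $(X\otimes X')(V)=X(V)\otimes X'(V)$. A right $\cP$-module structure on $X$ makes $X(V)$ functorial in the free algebra $\cP(V)$, see [F09]. The free right module $Y\circ\cP$ corresponds to the functor $B\mapsto Y(B)$. Morphisms of free right modules are the same as natural transformations of these functors on $\cP$-algebras, and they can be evaluated on any dg algebra.

Let $\cP^{(m)}(V)$ be the part of $\cP(V\oplus\k a_1\oplus\dots\oplus\k a_m)$ which is linear in each $a_i$. The right module $U=\cP^{(1)}$ is an associative algebra under substitution. The algebra $U(V)$ is the enveloping algebra of $\cP(V)$: its modules are the Poisson modules, respectively the bimodules.

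By a {\it module} we mean a left $U$-module in the category of right $\cP$-modules. These are also known as infinitesimal bimodules. All the $\cP^{(m)}$, including $\cP^{(0)}=\cP$, are modules. The free module $\Fr(Y)=U\otimes(Y\circ\cP)$ satisfies
$$
\Hom(\Fr(Y),X)=\Hom_\Sy(Y,X)=\prod_n\Hom_{S_n}(Y(n),X(n)),
$$
so it is projective. Unless stated otherwise, $\Ext$ is taken in the category of modules.

If $X$ is a module, then $\dd$ acts on $X(W)$ and on the complex
$$
M_X=\big(X(W)\to\Der(P,X(W))\big)=\Hom(K,X(W)),\qquad K=\k\oplus W .
$$
Here $W\subset K$ has homological degree $1$. One has $M_\cP=M$.

\subsection{The cochains, associated with graphs}\label{sgraphs}
Fix $j\ge0$, and define a graded $\Sy$-module by
\begin{equation}\label{GW}
\sG_W(n)=\big(\Lambda^\bullet(\dd/\gl)\otimes P^{\otimes j}\otimes K\otimes W^{*\otimes n}\big)_{\gl}.
\end{equation}
Then, naturally in the module $X$,
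\begin{equation}\label{yoneda}
C^\bullet\big(\dd,\gl;\Hom(P^{\otimes j},M_X)\big)=\Hom_\Sy(\sG_W,X).
\end{equation}
By the Yoneda lemma, $\cG_W=\Fr(\sG_W)$ becomes a chain complex of free modules.

For $W'=W\oplus\k$, we can restrict a cochain and project its values along $X(W')\to X(W)$. This gives a chain map $\cG_W\to\cG_{W'}$. Put $\sG=\varinjlim\sG_W$ and $\cG=\Fr(\sG)$. For two Schur functors with multiplicity spaces $Y_\lambda$ and $Y'_\lambda$, one has
\begin{equation}\label{rows}
\big(Y(W)\otimes Y'(W^*)\big)_\gl=\bigoplus_{\lambda\text{ with at most $N$ rows}}Y_\lambda\otimes Y'_\lambda .
\end{equation}
Hence $\sG_W\subset\sG$. By Weyl's invariant theory, $\sG$ is the space of the following graphs.

\begin{defn}
An {\it admissible graph} consists of:
\begin{itemize}
\item[(i)] {\it ordinary vertices}, each with one output, with $k\ne1$ inputs, and with a label in $\cP(k)$;
\item[(ii)] $j$ numbered {\it special vertices}, each with no output, with $k\ge0$ inputs, and with a label in $\cP(k)$;
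\item[(iii)] at most one {\it root}, which has one input and no output;
\item[(iv)] $n$ numbered {\it legs}, each with one output and no input;
\item[(v)] a bijection between all outputs and all inputs, whose pairs are called {\it edges}.
\end{itemize}
The ordinary vertices and the root have degree $1$. Graphs are multilinear in the labels, and are taken up to isomorphism with the Koszul sign rule.
\end{defn}

To get an element of \eqref{GW}, assign distinct basis vectors of a sufficiently large $W$ to the edges, and read each ordinary vertex as a derivation. Evaluate the Chevalley--Eilenberg formula on this element. One finds that $(d\phi)(\Gamma)$ is the signed sum of the following terms.
\begin{itemize}
\item[(a)] Contract an edge going from an ordinary vertex to a different vertex, ordinary or special, compose the labels, and apply $\phi$. The term is omitted if an ordinary vertex with exactly one input appears.
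\item[(b)] Take an ordinary vertex all of whose inputs, possibly none, come from legs. Replace it and these legs by one new leg, and apply $\phi$. Then substitute the label of the vertex into the argument of the result which corresponds to the new leg.
\item[(c)] Suppose the root is joined to an ordinary vertex $v$. Choose an input of $v$ such that all the other inputs come from legs. Delete $v$ and these other legs, reconnect the root, and apply $\phi$. Then act on the result by the label of $v$, regarded as an element of $U$.
\item[(d)] Suppose the root is joined to a leg $a$. Delete both, apply $\phi$, and then apply $\{a,-\}$.
\end{itemize}
The terms (a) come from the bracket of $\dd$ and from its action on $P^{\otimes j}$. The terms (b) and (c) come from its action on $M_X$, and (d) is the differential of $M_X$.

A connected component of an admissible graph is a tree ending at the root, or a tree ending at a special vertex, or a {\it wheel}, that is, an oriented cycle with trees attached. Hence
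\begin{equation}\label{FT}
\sG=\sF\otimes\sT .
\end{equation}
Here $\sF$ is spanned by the graphs without a root, and $\sT$ by the empty graph and the trees ending at the root. Each of the terms (a)--(d) changes only one of the two factors.

\section{The stable cohomology}
\subsection{Two resolutions of $\cP$}
\begin{lemma}\label{trees}
The complex $\Fr(\sT)$ is a free resolution of the module $\cP$.
\end{lemma}
\begin{proof}
Put $A=\cP(V)$. Then $\Fr(\sT)(V)=U(V)\otimes\sT(A)$, and the legs are labelled by elements of $A=V\oplus\cP_{\ne1}(V)$. Regard a leg labelled in $\cP_{\ne1}(V)$ as a {\it marked} ordinary vertex whose inputs are legs labelled in $V$. Filter by the total number $\nu$ of ordinary vertices, marked or not.

Let $\nu>0$, and call an ordinary vertex extremal if no ordinary vertex feeds into it. The graded differential is the sum over all ways of marking an unmarked extremal vertex. There is at least one extremal vertex. So, for a fixed tree, we get a nonempty tensor product of acyclic two-term complexes. Taking coinvariants of the symmetries preserves acyclicity.

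It remains to consider the subcomplex $\nu=0$. It is
$$
U(V)\otimes V\to U(V),\qquad u\otimes v\mapsto u\circ\{v,-\}.
$$
For $\cP=\Ass$ this is the standard bimodule resolution of $T(V)$. For $\cP=\Pois$ one has $U(V)=A\otimes T(V)$, and the complex is the tensor product of $A$ with the standard resolution of the $T(V)$-module $\k$. In both cases $u\mapsto u(1)$ identifies its homology with $A$.
\end{proof}

There is also a smaller resolution. For a $\cP$-algebra $B$ and a module $X$ over it, let $C(B,X)=\Hom(\sK(B),X)$ be the standard cochain complex, including the term $X$ in degree $0$. For $\cP=\Ass$ it is the Hochschild complex, with $\sK(B)=T^c(B[1])$. For $\cP=\Pois$ one has $\sK(B)=S^c(\Lie^c(B[1]))$, and the differential is the sum of the Harrison and Chevalley--Eilenberg differentials, see [F06], [CW]. In both cases $\sK(n)$ is finite-dimensional and sits in degree $n$.

These differentials make $\Fr(\sK)$ a complex, and it is a resolution of $\cP$. For $\Ass$ it is the bar resolution. For $\Pois$, take first the homology of the Harrison differential on $\Fr(\sK)(V)$. As $A=S(\Lie(V))$ is a polynomial algebra, the Hochschild--Kostant--Rosenberg theorem gives $A\otimes T(V)\otimes\Lambda^\bullet\Lie(V)$. The remaining differential is that of the Chevalley--Eilenberg resolution of $\k$, so the homology is $A$.

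\begin{lemma}\label{spectator}
For $m\ge1$ one has $\Ext^\bullet(\cP,\cP^{(m)})=0$.
\end{lemma}
\begin{proof}
We construct a contraction of $\Hom_\Sy(\sK,\cP^{(m)})$. An element $z$ of this complex is a universal formula. For any algebra $B$ and any $a=(a_1,\dots,a_m)\in B^m$ it gives a cochain $z_a\in C(B,B)$, and $(dz)_a=d(z_a)$.

Recall that $C(B,B)[1]$ is a dg Lie algebra (see [CW] for the Poisson case). The bracket with an element $p\in B=C^0(B,B)$ gives, after a choice of sign, an operator $i_p$ of degree $-1$ such that
$$
di_p+i_pd=L_p .
$$
Here $L_p$ is the natural action of the derivation $\{p,-\}$ on cochains.

Let $A=\cP(V)$ and $B_0=\cP(V\oplus\k a_1\oplus\dots\oplus\k a_m)$. Let $\theta$ be the derivation of $B_0$ which sends $a_1$ to $a_1$ and kills the other generators. Form the extension $B=\bigoplus_{i\ge0}B_0p^i$ in which $\{p,b\}=\theta(b)$ for $b\in B_0$. As $p$ commutes with $A$, the projection $\varepsilon\colon B\to B_0$ is a map of $A$-modules.

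The restriction of $\varepsilon\circ i_p(z_a)$ to $\sK(A)$ is natural in $A$ and linear in each $a_i$. Hence it defines an element $hz\in\Hom_\Sy(\sK,\cP^{(m)})$. On $\sK(A)$ one has $L_pz_a=\theta\circ z_a=z_a$. Therefore $dh+hd=\mathrm{id}$.
\end{proof}

\subsection{The odd graph complex}\label{sgc}
Let $\GC$ be Kontsevich's complex of connected graphs with at least bivalent vertices, with the odd orientation convention: a graph changes sign when two vertices are transposed or an edge is reversed. A graph with $v$ vertices has degree $v-1$, and the differential splits vertices. The cohomology $H(\GC)$ is the sum of the cohomology of the at least trivalent subcomplex $\GC_1$ and of the lines spanned by the polygons with $3,7,11,\dots$ vertices [W1].

Put $Z=\Ext^\bullet(\cP,\cP)$. It is finite-dimensional in each degree, because so is the complex $\Hom_\Sy(\sK,\cP)$.

\begin{theorem}[Willwacher {[W1, Theorem 1.3]}]\label{will}
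For $\cP=\Pois$ one has
$$
Z\simeq S^\bullet\big(\k[-2]\oplus H(\GC)[-2]\big).
$$
\end{theorem}

Indeed, $\Hom_\Sy(\sK,\cP)$ is the direct sum of $\k$ and of the deformation complex of the Poisson operad, graded by arity. The theorem is stated in loc.\ cit.\ for the operads $\mathsf e_n$. The operad $\Pois$ differs from $\mathsf e_3$ only by a regrading according to the number of brackets.

The associative counterpart is also known [M]. We include a proof.

\begin{lemma}\label{ass}
For $\cP=\Ass$ one has $Z=\k$.
\end{lemma}
\begin{proof}
The degree $n$ part of $\Hom_\Sy(\sK,\cP)$ has a basis of the multilinear monomials in $b_1,\dots,b_n$. The monomials $b_1\cdots b_n$ span a subcomplex with cohomology $\k$ in degree $0$. Any other monomial is uniquely of the form $b_1\cdots b_l\,w$, where the nonempty word $w$ does not begin with $b_{l+1}$. Filter the quotient complex by the length of $w$. The graded differential raises $l$ by one, with the coefficient $\sum_{i=0}^l(-1)^i$. So the graded complex is acyclic.
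\end{proof}

\subsection{The computation for admissible graphs}
The graphs without a root and without legs span a complex $\sF(0)$, with the differential (a). Its dual is the stable version of $C^\bullet(\dd,\gl;\Hom(P^{\otimes j},\k))$.

\begin{prop}\label{stable}
\begin{itemize}
\item[(i)] The product map $\sF(0)^*\otimes\Hom_\Sy(\sT,\cP)\to\Hom_\Sy(\sG,\cP)$ is a quasi-isomorphism.
\item[(ii)] For $j\ge1$ the complex $\sF(0)$ is acyclic. For $j=0$ its homology is the symmetric algebra on one class in each of the degrees $2,4,6,\dots$
\end{itemize}
\end{prop}
\begin{proof}
(i) The space $\sF(0)$ is finite-dimensional in each degree. So the source is the subcomplex of cochains which vanish whenever the factor $\sF$ in \eqref{FT} has a leg. Filter the quotient by the number of ordinary vertices in that factor. The filtration is finite in each degree, and the graded complex is
$$
\prod_{m\ge1}\Hom_{S_m}\big(\sF(m),\Hom_\Sy(\sT,\cP^{(m)})\big),
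$$
with zero differential on $\sF(m)$. It is acyclic by Lemmas \ref{trees} and \ref{spectator}.

(ii) Let $\sT_0$ be the span of the nonempty trees of ordinary vertices, without legs. The trees ending at one special vertex form the space $R=\cP(\sT_0)$. The differential (a) is a derivation of this free algebra. Let $u\in\sT_0$ be the one-vertex tree labelled by $1\in\cP(0)$. Then $du=\pm1$. Hence multiplication by $\pm u$ contracts $R$, and it also contracts the enveloping dg algebra $\widetilde U=U(\sT_0)$. Now
$$
\sF(0)=R^{\otimes j}\otimes S^\bullet(\text{wheels}),
$$
which settles the case $j\ge1$.

A vertex on the cycle of a wheel, together with the trees attached to it, is an element of $(\widetilde U/\k)[1]$. As $\widetilde U$ is acyclic, this complex has one-dimensional homology, in degree $2$. Filter the wheels by the length $r$ of the cycle. The graded piece is $\big((\widetilde U/\k)[1]^{\otimes r}\big)_{\mathbb Z/r}$, and its homology is one-dimensional, in degree $2r$. All these degrees are even, so the spectral sequence degenerates.
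\end{proof}

\subsection{The result in finite rank}
Put
$$
\mathcal H=\k[-1]\oplus S^{\ge1}\big(H(\GC)[-2]\big)[1],\qquad \k[c]=\k[c_1,\dots,c_N],\quad\deg c_i=2i .
$$

\begin{MainTheor}\label{main}
Let $q\le\dim W-6$. There are isomorphisms of vector spaces
\begin{itemize}
\item[(i)] $H^q(\g_1;\g_1)\simeq\mathcal H^q$;
\item[(ii)] $H^q(\g_1,\gl(W);\g_1)\simeq(\k[c]\otimes\mathcal H)^q$;
\item[(iii)] $H^q(\g_2;\g_2)=H^q(\g_2,\gl(W);\g_2)=0$.
\end{itemize}
\end{MainTheor}

The proof occupies Section \ref{sproof}. We first record some consequences.

\begin{example}
In degrees $\le6$, the graph cohomology $H(\GC)$ has the following basis: the theta graph in degree $1$, the triangle in degree $2$, the tetrahedron in degree $3$, one class in degree $5$, and two classes in degree $6$. The last two are the heptagon and the self-bracket of the tetrahedron. See the tables in [W4], and [NW]. For $\dim W\ge q+6$ we get
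$$
\begin{array}{c|cccccccc}
q&0&1&2&3&4&5&6&7\\\hline
\dim H^q(\g_1;\g_1)&0&1&1&1&1&0&2&4\\
\dim H^q(\g_1,\gl;\g_1)&0&1&1&2&2&3&5&9
\end{array}
$$
\end{example}

The Lie algebra $\g_1$ is graded by the number of Poisson brackets. We call this grading the {\it weight}. The grading derivation is not inner: it kills $\gl$ and the constant derivations, and only $0\in\g_1$ commutes with all of these. Hence:

\begin{coroll}
Let $\dim W\ge7$. Every derivation of $\g_2$ is inner. The outer derivations of $\g_1$ are the multiples of the grading derivation. In particular, $\g_1$ and $\g_2$ are not isomorphic as abstract Lie algebras.
\end{coroll}

In Appendix \ref{app} we recall a family of Lie brackets $[-,-]_s$ on the space $\g_1$, which gives $\g_1$ for $s=0$ and $\g_2$ for $s=1$.

\begin{coroll}
Let $\dim W\ge8$. Every formal deformation of $\g_1$ over $\k[[t]]$ is equivalent to $[-,-]_{f(t)}$ for some $f\in t\k[[t]]$. Every formal deformation of $\g_2$ is trivial.
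\end{coroll}
\begin{proof}
The space $H^2(\g_1;\g_1)$ is one-dimensional. By Lemma \ref{nonzero}, it is spanned by the class of $\beta_1=\partial_s[-,-]_s|_{s=0}$. Suppose that a deformation agrees with $[-,-]_{f(t)}$ modulo $t^n$. The coefficient of $t^n$ in the difference is a cocycle, so it equals $\lambda\beta_1+d\gamma$. Replace $f$ by $f+\lambda t^n$, and conjugate by $1\pm t^n\gamma$. This gives agreement modulo $t^{n+1}$, and we continue by induction. The second claim follows in the same way from $H^2(\g_2;\g_2)=0$.
\end{proof}

\section{A proof of the Main Theorem \ref{main}}\label{sproof}
\subsection{The passage to finite rank}
\begin{klemma}\label{key}
For every $j\ge0$, the restriction map
$$
H^q\big(\Hom_\Sy(\sG,\cP)\big)\to H^q\big(\dd,\gl;\Hom(P^{\otimes j},M)\big)
$$
is bijective for $q\le N-4$ and injective for $q=N-3$.
\end{klemma}

Put $\cQ=\cG/\cG_W$. It is a complex of free modules in non-negative degrees. We show that its low-degree homology vanishes on spaces of small dimension. Then we show that such modules have no low-degree $\Ext$ groups with values in $\cP$.

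\begin{lemma}\label{small}
If $l+\dim V\le N$, then $H_l(\cQ)(V)=0$.
\end{lemma}
\begin{proof}
Put $r=\dim V$, $J_1=W^*\otimes\cP_{\ne1}(W)$ and $J_0=W^*\otimes\cP_{\ne1}(V)$. By \eqref{GW},
$$
\cG_W(V)=U(V)\otimes\big(P^{\otimes j}\otimes K\otimes\Lambda^\bullet J_1\otimes S^\bullet J_0\otimes S^\bullet(W^*\otimes V)\big)_\gl .
$$
Let $\nu$ be the total number of factors from $J_0$ and $J_1$, and let $\kappa\in\{0,1\}$ be the degree in $K$. Filter by $\nu+\kappa$. The terms (a), (c) and (d) lower the filtration. So do the terms (b), unless all the legs involved are labelled in $V$. Thus, apart from tensor factors with zero differential and from taking coinvariants, the graded complex is the sum over $\nu$ of the complexes
\begin{equation}\label{kos}
S^\bullet(W^*\otimes V)\otimes\Lambda^aJ_1\otimes S^{\nu-a}J_0,\qquad 0\le a\le\nu .
\end{equation}
The differential removes a factor $w^*\otimes\mu(w_1,\dots,w_k)$ from $\Lambda^aJ_1$. It pairs the vectors $w_i$ with $k$ factors $w_i^*\otimes v_i$ of $S^\bullet(W^*\otimes V)$, in all possible ways. Then it inserts $w^*\otimes\mu(v_1,\dots,v_k)$ into $S^\bullet J_0$.

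We claim that \eqref{kos} is exact in the degrees
\begin{equation}\label{range}
a<\min(\nu,\,N-r+1).
\end{equation}
The differential preserves the list of the arities $k$ of the $\nu$ factors. So we may retain only finitely many arities, and assume that $J_0$ and $J_1$ are finite-dimensional. The graded dual of $S^\bullet(W^*\otimes V)$ is the ring $\mathcal O$ of polynomial functions of $\xi\in\Hom(W,V)$. The graded dual of \eqref{kos} is a complex $\mathcal C^\bullet$ of finite free $\mathcal O$-modules. It is the $\nu$-th symmetric power of the two-term complex $\mathcal O\otimes J_0^*\to\mathcal O\otimes J_1^*$, which is dual to
$$
1\otimes\cP(\xi)\colon J_1\to J_0 .
$$
If $\xi$ is surjective, so is $\cP(\xi)$. Hence, for $a<\nu$, the module $H^a(\mathcal C)$ is supported on the locus $\Sigma$ of non-surjective maps. This locus has codimension $N-r+1$, or is empty if $r=0$.

Let $a$ be the least degree with $H^a(\mathcal C)\ne0$, and suppose that $a<\nu$. Then $H^a(\mathcal C)$ equals the hypercohomology with supports $\mathbb H^a_\Sigma(\mathcal C)$. As $H^i_\Sigma(\mathcal O)=0$ for $i<\operatorname{codim}\Sigma$, we get $a\ge N-r+1$. This proves the claim.

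Now compare $W$ with larger spaces. The factors $W^*$ enter \eqref{kos} through the functor $W^{*\otimes\nu}\otimes S^\bullet(W^*\otimes V)$, whose Young diagrams have at most $\nu+r$ rows. So, by \eqref{rows}, the graded pieces of $\cQ(V)$ with $\nu\le N-r$ are zero.

Let $\nu>N-r$. By \eqref{range}, applied to $W$ and to all larger spaces, the graded pieces of $\cG_W(V)$ and of $\cG(V)$ are exact for $a\le N-r$. The same then holds for their quotient. The homological degree is $a+\kappa\ge a$, and the lemma follows.
\end{proof}

\begin{lemma}\label{weyl}
Let $X$ be a module such that $X(\k^r)=0$. Then $\Ext^i(X,\cP)=0$ for $i\le r-3$.
\end{lemma}
\begin{proof}
{\it Step 1.} The bar resolution of $X$ over $U$ has the terms $U\otimes X'$, where $X'=U^{\otimes k}\otimes X$ again vanishes on $\k^r$. The functor $U\otimes-$ is exact and is left adjoint to the forgetful functor. So $\Ext(U\otimes X',\cP)$ equals $\Ext(X',\cP)$ computed in right $\cP$-modules. It is therefore enough to prove the lemma for right modules. Choose a resolution $X_\bullet\to X$ by free right modules $X_i=Y_i\circ\cP$. It gives a complex $Y_\bullet(B)$ for every dg algebra $B$.

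{\it Step 2.} {\it If an algebra $B$ is generated by three elements, then $Y_\bullet(B)$ is exact in degrees $\le r-3$.}

Choose a quasi-free resolution $R=(\cP(L),d)\to B$, where $L=\bigoplus_{i\ge0}L_i$ and $\dim L_0=3$. The two maps
$$
Y_\bullet(B)\longleftarrow Y_\bullet(R)\longrightarrow X\circ_\cP R
$$
are quasi-isomorphisms. For the first, this is because Schur functors preserve quasi-isomorphisms. For the second, forget the differential of $R$; the map becomes the resolution $X_\bullet(L)\to X(L)$. A tensor of degree $i$ in $X(L)$ has at most $i$ factors outside of $L_0$. So the degree $i$ part of $X(L)$ is a quotient of a sum of weight spaces of $X(\k^{3+i})$. It vanishes for $3+i\le r$.

{\it Step 3.} Let $D$ be the algebra with generators $x,p$ and the relation $\{p,x\}=1$. It is the Weyl algebra for $\Ass$, and $\k[x,p]$ for $\Pois$. {\it For every finitely generated algebra $A$, the algebra $A\otimes D$ is generated by three elements.}

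Indeed, let $b_0,\dots,b_n$ generate $A$. Take $x$, $p$ and $y=\sum_i b_i\otimes x^i/i!$. Applying $\{p,-\}$ to $y$ exactly $n$ times gives $b_n$. Subtract $b_n\otimes x^n/n!$ from $y$ and repeat.

{\it Step 4.} The functors $A\mapsto Y_i(A\otimes D)$ form a complex $X^D_\bullet$ of free right modules. By Steps 2 and 3, it is exact in degrees $\le r-3$ on all finitely generated free algebras. Hence it is exact in these degrees as a complex of right modules. So $\Hom(X^D_\bullet,\cP)$ has no cohomology in degrees $\le r-3$.

Choose a linear form $\lambda\colon D\to\k$ with $\lambda(1)=1$. To a natural transformation $\phi\in\Hom(X_i,\cP)$ assign the composition
$$
Y_i(A\otimes D)\xrightarrow{\ \phi\ }A\otimes D\xrightarrow{1\otimes\lambda}A .
$$
This defines a chain map $\Hom(X_\bullet,\cP)\to\Hom(X^D_\bullet,\cP)$. Restriction along the algebra map $A\to A\otimes D$ is a chain map which is left inverse to it. Hence $\Hom(X_\bullet,\cP)$ has no cohomology in degrees $\le r-3$ either.
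\end{proof}

\begin{proof}[Proof of Key-lemma \ref{key}]
By Lemmas \ref{small} and \ref{weyl}, $\Ext^i(H_l(\cQ),\cP)=0$ for $i+l\le N-3$. The hyper-$\Ext$ spectral sequence shows that $\Hom(\cQ,\cP)$ is exact in degrees $\le N-3$. It remains to use \eqref{yoneda} and the exact sequence
$$
0\to\Hom(\cQ,\cP)\to\Hom(\cG,\cP)\to\Hom(\cG_W,\cP)\to0 .\qedhere
$$
\end{proof}

\subsection{The proof}
\subsubsection{The cohomology of $\h$}
Until Section \ref{sabs}, all cohomology is relative to $\gl$, and we drop $\gl$ from the notation. The Chern--Weil homomorphism maps $\k[c]=S^\bullet(\gl^*)^\gl$ to $H(\g;\k)$. Through it, $\k[c]$ acts on all the cohomology below.

\begin{prop}\label{hcoh}
One has $H(\h;\k)=\k[c]$ in degrees $\le N-1$. In degrees $\le N-4$ there is an isomorphism of $\k[c]$-modules $H(\h;M)\simeq\k[c]\otimes Z$. The map $\k[c]\to H(\h;M)$ given by $1\in M$ is injective in degrees $\le N-3$.
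\end{prop}
\begin{proof}
A graph of degree $q$ in $\sF(0)$ has $q$ edges. By \eqref{rows}, the complex $C^\bullet(\dd;\Hom(P^{\otimes j},\k))$ therefore agrees with $\sF(0)^*$ in degrees $\le N$. So Proposition \ref{stable}(ii) gives its cohomology in degrees $\le N-1$.

For the coefficients $\Hom(P^{\otimes j},M)$, use Key-lemma \ref{key}, Proposition \ref{stable} and Lemma \ref{trees}. For $j\ge1$ the cohomology vanishes in degrees $\le N-4$. For $j=0$ the product map $H(\dd;\k)\otimes Z\to H(\dd;M)$ is bijective in degrees $\le N-4$ and injective in degree $N-3$.

As $S^jP$ is a direct summand of $P^{\otimes j}$, the filtration \eqref{inner} shows that the restriction from $\h$ to $\dd$ is an isomorphism in the stated ranges.

It remains to identify $H(\dd;\k)$ with $\k[c]$ in degrees $\le N-1$. The dimensions agree, so it suffices to prove that the Chern--Weil map is injective there. Consider the maps of operads $\cP\to\mathrm{Com}$, where $\mathrm{Com}$ is the operad of unital commutative algebras. The proof of Proposition \ref{stable}(ii) applies to $\mathrm{Com}$ as well, and these maps induce isomorphisms on the homology of $\widetilde U/\k$. Hence $\dd\to\Der(S(W))$ induces an isomorphism on $H(-;\k)$ in degrees $\le N-1$. For the Lie algebra $\Der(S(W))$ of vector fields, the Chern--Weil map is injective in degrees $\le2N$, by the Gelfand--Fuks theorem [Fu, Section 2.2].
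\end{proof}

\subsubsection{Removing the center}
Let $\iota$ be the contraction of cochains of $\h$ with the central element $1\in P$. It has degree $-2$. The element $1$ acts by zero on each of the modules $X=\k,\ M,\ M/\k$. So there is an exact sequence of complexes
\begin{equation}\label{gysin}
0\to C(\hb;X)\to C(\h;X)\xrightarrow{\ \iota\ }C(\h;X)[-2]\to0 .
\end{equation}

Let $\cP=\Ass$. By Lemma \ref{ass} and Proposition \ref{hcoh}, $H(\h;M/\k)$ vanishes in degrees $\le N-4$. By \eqref{gysin}, so does $H(\hb;M/\k)$. Together with \eqref{cone}, this proves the relative part of (iii).

Now let $\cP=\Pois$, and put $Y=H(\hb;M)$.

\begin{lemma}\label{slice}
The map $Y\to H(\h;M)$ is injective, and there is an isomorphism of $\k[c]$-modules $H(\h;M)\simeq Y\otimes\k[E]$, where $\deg E=2$.
\end{lemma}
\begin{proof}
Let $\mathcal X=C^\bullet(\Lie(W);P)$ be the Poisson complex of all polyderivations of $P$. It is a commutative dg algebra containing $M$ as a subcomplex, and $\h$ acts on it by derivations through the Schouten bracket. The element $1\in\h$ acts by zero.

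The inclusion $M\to\mathcal X$ is a $\gl$-equivariant homotopy equivalence. Indeed, the complexes $M$ and $\mathcal X$ come from two free equivariant resolutions of the $T(W)$-module $\k$, and the restriction $\mathcal X\to M$ which compares them is left inverse to the inclusion. So $H(\h;M)=H(\h;\mathcal X)$ is a graded commutative algebra, and $\iota$ is a derivation of it. This derivation is locally nilpotent, as it lowers the degree.

The dg Lie algebra $\h$ has a weight grading. A derivation with $b$ brackets has weight $b$, and an element of $P$ with $b$ brackets has weight $b+1$. The grading derivation vanishes on $\gl$. It is a cocycle of degree $2$ with values in $M=\h[-1]$, and it sends $1$ to $1$. So, after a choice of sign, its class $E$ satisfies $\iota E=1$.

By Taylor's formula, $\iota$ is surjective on $H(\h;M)$, and $H(\h;M)=(\ker\iota)[E]$. The long exact sequence of \eqref{gysin} gives $Y=\ker\iota$.
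\end{proof}

Call a non-negatively graded $\k[c]$-module {\it free up to degree $n$} if its minimal free cover is bijective in degrees $\le n$. Equivalently, $\mathrm{Tor}_1^{\k[c]}(-,\k)$ vanishes in these degrees. This property passes to direct summands and to extensions.

By Proposition \ref{hcoh} and Lemma \ref{slice}, $Y$ is free up to degree $N-4$. In this range, the Poincar\'e series of its generators is that of $Z$ multiplied by $1-t^2$. By Theorem \ref{will},
\begin{equation}\label{Y}
Y\simeq\k[c]\otimes S^\bullet\big(H(\GC)[-2]\big)\qquad\text{in degrees}\le N-4 .
\end{equation}

Next consider \eqref{gysin} for $X=\k$. The classes in $\k[c]$ come from $\hb$, so $\iota$ kills them. Hence, in degrees $\le N-1$,
$$
H(\hb;\k)=\k[c]\oplus\eta\,\k[c],\qquad\deg\eta=3,
$$
where the second summand is the kernel of the map to $H(\h;\k)$. The map $H(\hb;\k)\to Y$ kills the second summand, because $Y$ embeds into $H(\h;M)$. It is injective on the first summand in degrees $\le N-3$. The sequence $0\to\k\to M\to M/\k\to0$ now gives, in degrees $\le N-4$, an exact sequence of $\k[c]$-modules
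$$
0\to Y/(\k[c]\cdot1)\to H(\hb;M/\k)\to\k[c][-2]\to0 .
$$
Together with \eqref{cone} and \eqref{Y}, this shows that {\it $H(\g_1,\gl;\g_1)$ is free up to degree $N-5$, with the space of generators $\mathcal H$}. In particular, (ii) holds.

\subsubsection{The absolute cohomology}\label{sabs}
In each degree, the space of absolute cochains $C(\g;\g)$ is a product of rational $GL(W)$-modules. Hence the complex is the direct sum of its $\gl$-invariant part and of a subcomplex on which the Casimir element is invertible. The Casimir element acts null-homotopically, so the second summand is acyclic.

The subalgebra $\gl\subset\g$ is reductive and has an invariant complement. By Chevalley's theorem [GHV, Chapter IX], the invariant part is therefore quasi-isomorphic to the Koszul complex
$$
C(\g,\gl;\g)\otimes\Lambda(e_1,\dots,e_N),\qquad de_i=c_i .
$$
Filter it by the word length in the $e_i$. The first page is the Koszul complex of the $\k[c]$-module $H(\g,\gl;\g)$.

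For $\g_1$ this module is free up to degree $N-5$. So, in total degrees $\le N-6$, the second page is $\mathcal H$, concentrated in word length $0$. The later differentials lower the word length, and cannot affect this range. This proves (i). For $\g_2$ the first page is already zero in this range, which completes the proof of (iii). \qed

\appendix
\section{The deformation from $\g_1$ to $\g_2$}\label{app}
Let $\sigma\colon S(\Lie(W))\to T(W)$ be the symmetrization map. It identifies the two spaces of derivations, through their values on $W$. As $\sigma\{f,w\}=[\sigma f,w]$ for $w\in W$, it also identifies the inner derivations. So we may regard the bracket of $\g_2$ as a second bracket on the space $\g_1$.

By the Poincar\'e--Birkhoff--Witt theorem, this bracket is the bracket $\beta_0$ of $\g_1$ plus terms which raise the weight. The reversal of words in $T(W)$ induces an automorphism of $\g_2$, which acts in weight $b$ by $(-1)^b$. Therefore only even changes of weight occur. Write the bracket of $\g_2$ as $\sum_{k\ge0}\beta_k$, where $\beta_k$ raises the weight by $2k$. The sum is finite on each pair of arguments. By homogeneity,
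$$
[-,-]_s=\sum_{k\ge0}s^k\beta_k
$$
is a Lie bracket for every $s$. The following computation is a variant of Kontsevich's example in [Sh, Appendix A].

\begin{lemma}\label{nonzero}
For $\dim W\ge3$, the class of $\beta_1$ in $H^2(\g_1;\g_1)$ is nonzero.
\end{lemma}
\begin{proof}
Let $x,y,z$ be three of the basis vectors of $W$. Put $v=z^2\partial_y$ and $v'=y^2\partial_x$. Their bracket is $2yz^2\partial_x$ in $\g_1$, and $(yz^2+z^2y)\partial_x$ in $\g_2$. One has
$$
yz^2+z^2y-\sigma(2yz^2)=\tfrac13[z,[z,y]] .
$$
So $\beta_1(v,v')=\frac13\{z,\{z,y\}\}\partial_x$. This derivation has degree $-1$ in $x$, so it is not inner.

Suppose that $\beta_1=d\gamma$. By the decomposition in Section \ref{sabs}, we may take $\gamma$ to be $\gl$-equivariant. We may also take it to be homogeneous of weight $2$. A quadratic derivation has weight at most $1$, so $\gamma(v)=\gamma(v')=0$. The only derivations with the same multidegree as $z^3\partial_x$ are its multiples, so $\gamma(z^3\partial_x)=0$. Acting by $y\partial_z\in\gl$, we get $\gamma(yz^2\partial_x)=0$. Thus $d\gamma(v,v')=0$, a contradiction.
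\end{proof}

\end{document}
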